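\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Exact thresholds for amplitude death under periodically modulated coupling in networks of nonidentical oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limits of amplitude death (AD) under periodically modulated coupling are derived for Stuart-Landau oscillators. For two oscillators and any waveform, a negative conditional Lyapunov exponent is proved to imply AD from every initial state. For cosine modulation, the union of the AD domains over all modulation frequencies is obtained explicitly. For any connected network with distinct frequencies and mean degree $\bar d$, some waveform of mean $\epsilon_0$ produces AD if and only if $\epsilon_0\bar d>1$, however small the mismatch is. If the coupling must stay attractive, $\bar d$ is replaced by the mean degree $\kappa$ of a set of nodes selected by an eigenvalue inequality. The condition $\epsilon_0\kappa>1$ is always necessary. For almost all frequencies it is sufficient once their spread is scaled up, and no scaling is needed when the selected set is the whole network. For almost all frequencies, AD can also be made global without raising the mean coupling.
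\end{abstract}

\maketitle

\section{Introduction}

Coupling can stop self-sustained oscillators by stabilizing a steady state that is unstable in each isolated unit. This phenomenon, amplitude death (AD), is a basic tool for suppressing unwanted oscillations in physics and engineering \cite{sax,zou}. With constant diffusive coupling it requires both sufficient coupling and sufficient frequency mismatch. The AD domain of two oscillators was found by Aronson et al.\ \cite{aro}. Related results are known for all-to-all coupling \cite{erm,mir} and for scale-free networks, where the node degrees organize the transition \cite{sf}.

Time-varying interactions offer further control. Oscillations have been suppressed by on-off coupling \cite{sun}, by switching the coupling form \cite{cha}, and by switching the topology of delayed connections \cite{iwa}. Liu, Lei and Chen \cite{liu} studied two nonidentical oscillators with cosine-modulated coupling. They found numerically that modulation can enlarge the AD domain, that each modulation frequency they tested has an optimal amplitude, and that AD matches a negative conditional Lyapunov exponent. Their results leave open how far the domain can be enlarged, whether all initial states die, and what happens in networks.

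The closest rigorous results concern linear systems. Ghisi et al.\ \cite{ggh} showed that suitably designed periodic damping gives a harmonic oscillator any decay rate, and that the damping must drop below its critical value to do so. Their equation is equivalent to the linearization for two oscillators, but they prescribe neither the waveform nor its mean. The trace of a matrix is the classical limit of stabilization by vibration or noise when the perturbing matrices can be chosen freely \cite{mee,acw}. Bochi and Morris \cite{bm}, building on Ref.~\cite{bv}, showed that small perturbations of a set of matrices can equalize its growth rates up to the first dominated splitting. In an oscillator network, however, the matrices are fixed and only one scalar can be varied.

The goal of this work is to find exactly what that scalar can achieve. We first solve the Stuart-Landau model of Ref.~\cite{liu} with the modulation frequency left free. We then obtain sharp thresholds for arbitrary connected networks, which to our knowledge have not been available.

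\section{Models}

Consider $N\ge2$ Stuart-Landau oscillators,
\begin{equation}\label{model}
\dot z_j=(1+i\omega_j-|z_j|^2)z_j+\epsilon(t)\sum_{l\ne j}K_{jl}(z_l-z_j),
\end{equation}
on a connected network with weights $K_{jl}=K_{lj}\ge0$. The degrees are $d_j=\sum_{l\ne j}K_{jl}$, with mean $\bar d$, and the network is regular if they are all equal. The Laplacian $L$ has eigenvalues $0=\mu_1<\mu_2\le\dots\le\mu_N$. Passing to a rotating frame, we assume $\sum_j\omega_j=0$ and write $\Omega=\mathrm{diag}(\omega_j)$.

A \emph{waveform} is a real, bounded, piecewise continuous function $\epsilon(t)$ with some period $T$ and mean $\langle\epsilon\rangle=\epsilon_0>0$. It is \emph{attractive} if $\epsilon(t)\ge0$. The model of Ref.~\cite{liu} has $N=2$, $K_{12}=1$ and
\begin{equation}\label{cos}
\epsilon(t)=\epsilon_0[1+\alpha\cos(\omega_0t)],\qquad \alpha\ge0 .
\end{equation}

The conditional Lyapunov exponent $\lambda_c$ is the largest real part of a Floquet exponent of the linearization
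\begin{equation}\label{lin}
\dot z=(1+i\Omega-\epsilon(t)L)z .
\end{equation}
By \emph{AD} we mean that the origin of Eq.~(\ref{model}) is exponentially stable, which is equivalent to $\lambda_c<0$. By \emph{global AD} we mean that $|z(t)|\le Ce^{-bt}|z(0)|$ for all initial states, with fixed $C,b>0$. Vector norms are Euclidean, and $\rho$ denotes the spectral radius.

\section{Results}

The results are stated here and proved in Sec.~IV.

\subsection{Two coupled Stuart-Landau oscillators}

Let $N=2$, $K_{12}=1$ and $\omega_1=-\omega_2=\delta>0$, so that the mismatch is $\Delta\omega=2\delta$.

\begin{theorem}\label{t1}
For any waveform, let $z$ and $z^{\rm lin}$ solve Eqs.~(\ref{model}) and (\ref{lin}) with the same initial state. Then, for $t\ge0$,
\begin{equation}\label{comp}
|z(t)|^2\le|z^{\rm lin}(t)|^2\exp\Big(-\int_0^t|z(s)|^2ds\Big).
\end{equation}
Hence global AD occurs if and only if $\lambda_c<0$.
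\end{theorem}

The criterion of Ref.~\cite{liu} is therefore exact and global, even when the coupling is repulsive for part of the period. The temporary departures from the origin observed there do not affect stability.

\begin{theorem}\label{t2}
For the waveform (\ref{cos}),
\begin{equation}\label{env}
\inf_{\omega_0>0}\lambda_c=
\begin{cases}
1-\epsilon_0, & \delta>\epsilon_0(1-\alpha),\\[1mm]
1-\epsilon_0+\dfrac1\pi\displaystyle\int_0^\pi\sqrt{\epsilon_0^2(1+\alpha\cos\varphi)^2-\delta^2}\,d\varphi, & \delta\le\epsilon_0(1-\alpha).
\end{cases}
\end{equation}
In the first case the infimum is attained on intervals of $\omega_0$ arbitrarily close to zero. In the second it is the limit as $\omega_0\to0$.
\end{theorem}

Thus some modulation frequency gives global AD exactly when the right side of Eq.~(\ref{env}) is negative. For $\alpha=0$ this is the domain $\epsilon_0>1$, $\Delta\omega>2\sqrt{2\epsilon_0-1}$ of Ref.~\cite{aro}. Since $\sqrt{\epsilon^2-\delta^2}$ is concave in $\epsilon$, the domain grows with $\alpha$. For $\alpha\ge1$ it is the whole region $\epsilon_0>1$, $\Delta\omega>0$, which no waveform can exceed by Theorem~\ref{t3} below. The shrinking beyond an optimal amplitude in Ref.~\cite{liu} is thus a consequence of holding $\omega_0$ fixed.

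For example, take $\epsilon_0=7$ and $\alpha=0.8$. The critical mismatch is $2\sqrt{13}\approx7.2$ for constant coupling, and Ref.~\cite{liu} reports $5.6$ at $\omega_0=4$. With $\omega_0$ free it is exactly $2.8$. Indeed, for $\delta\le1.4$ we have $\langle\epsilon-\sqrt{\epsilon^2-\delta^2}\rangle\le\delta^2\langle1/\epsilon\rangle=\delta^2/4.2<1$.

\subsection{Networks of Stuart-Landau oscillators}

Fix $\epsilon_0$. Let $\Lambda(\Omega)$ be the infimum of $\lambda_c$ over all waveforms of mean $\epsilon_0$, and $\Lambda_+(\Omega)$ the infimum over the attractive ones. The frequencies are \emph{nonresonant} if $\sum_jn_j\omega_j\ne0$ for every nonzero integer vector with $\sum_jn_j=0$. Almost all frequency vectors are nonresonant, and nonresonant frequencies are pairwise distinct.

For a set $S$ of nodes, let $L_S$ be the corresponding principal submatrix of $L$. Call a nonempty set $S$ \emph{separating} if it is the whole network or if the extreme eigenvalues satisfy
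\begin{equation}\label{sep}
\mu_{\max}(L_S)\le\mu_{\min}(L_{S^c}).
\end{equation}
Diagonal entries lie between the extreme eigenvalues, so $S$ consists of nodes of lowest degree. Testing Eq.~(\ref{sep}) on the constant vectors of $S$ and $S^c$ gives $|S|\ge N/2$. Let $m$ be the least size of a separating set, order the degrees as $d_{(1)}\le\dots\le d_{(N)}$, and put
\begin{equation}
\kappa=\frac1m\sum_{j=1}^md_{(j)},\qquad \kappa_0=\frac1m\sum_{j=1}^m\mu_j .
\end{equation}
If $m=N$, then $\kappa=\kappa_0=\bar d$.

\begin{theorem}\label{t3}
For all frequencies, $\Lambda\ge1-\bar d\epsilon_0$ and $\Lambda_+\ge1-\kappa\epsilon_0$. Moreover:

(a) If the frequencies are pairwise distinct, then
\begin{equation}
\Lambda=1-\bar d\epsilon_0 .
\end{equation}
If in addition the network is regular, then $\Lambda_+=1-\bar d\epsilon_0$.

(b) If the frequencies are nonresonant, then
\begin{equation}\label{bracket}
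1-\kappa\epsilon_0\le\Lambda_+\le1-\kappa_0\epsilon_0 .
\end{equation}
In particular, $\Lambda_+=1-\bar d\epsilon_0$ whenever $m=N$.

(c) For nonresonant frequencies, $\Lambda_+(s\Omega)\to1-\kappa\epsilon_0$ as $s\to\infty$. If Eq.~(\ref{sep}) is strict for a set of size $m<N$, then also $\Lambda_+(s\Omega)\to1-\kappa_0\epsilon_0$ as $s\to0^+$.
\end{theorem}

\begin{theorem}\label{t4}
Let the frequencies be nonresonant, or distinct and equally spaced. If a waveform produces AD, then some waveform with the same mean produces global AD. It can be chosen attractive if the first one is.
\end{theorem}

For almost all frequencies, then, global AD can be produced if and only if $\epsilon_0\bar d>1$. The size of the mismatch does not enter. Since $\kappa_0>0$ for $N\ge3$, attractive modulation of sufficient mean also works at arbitrarily small nonresonant mismatch.

Constant coupling cannot do this. By the Bauer-Fike theorem, the eigenvalues of $is\Omega-\epsilon_0L$, $0\le s\le1$, lie in the $N$ disks of radius $\|\Omega\|$ centered at $-\epsilon_0\mu_j$. Following the eigenvalue that starts at zero gives $\lambda_c\ge1-(2N-1)\|\Omega\|$ for every constant coupling strength.

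The following examples have unit weights.
\begin{itemize}
\item Rings and all-to-all networks are regular. Their thresholds for $\epsilon_0$ are $1/2$ and $1/(N-1)$, with or without repulsion.
\item In a star with $N\ge3$, the leaves form the smallest separating set, and Eq.~(\ref{sep}) is strict. Here $\kappa=1$ and $\kappa_0=(N-2)/(N-1)$. Attractive waveforms need $\epsilon_0>1$, while repulsive intervals lower the threshold to $N/(2N-2)$.
\item In a chain with $N\ge5$, a proper separating set contains an interior node, so both sides of Eq.~(\ref{sep}) equal $2$. This forces $S$ and $S^c$ to alternate, with both ends in $S$. Hence $\kappa=2(N-1)/N$ for even $N$, but $\kappa=2(N-1)/(N+1)$ for odd $N$.
\end{itemize}

\section{Mechanism analysis}

Coupling damps the Laplacian modes at unequal rates and leaves the synchronous mode untouched. While the coupling is weak, the mismatch exchanges slowly and rapidly damped modes, so that their rates can be averaged. We show that for nonresonant frequencies the separating sets are the only obstruction to this exchange.

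\subsection{Two oscillators}

\emph{Proof of Theorem~\ref{t1}.} Let $c$ be a nonzero solution of the real-linear equation $\dot c=-(1+i\delta-\epsilon)c-\epsilon\bar c$. Direct differentiation shows that $\psi=cz_1+\bar cz_2$ is constant along Eq.~(\ref{lin}). Put $P=cz_1$ and $Q=\bar cz_2$. Along Eq.~(\ref{model}) we have $\dot\psi=-|c|^{-2}(|P|^2P+|Q|^2Q)$, and therefore
\begin{equation}
\frac{d}{dt}|\psi|^2=-\frac{(|P|^2+|Q|^2)|\psi|^2+(|P|^2-|Q|^2)^2}{|c|^2}\le-|z|^2|\psi|^2 .
\end{equation}
Fix $t$ and choose in turn the solutions with $c(t)=1$ and $c(t)=i$. Integration gives
\[
|z_1(t)\pm z_2(t)|^2\le|z_1^{\rm lin}(t)\pm z_2^{\rm lin}(t)|^2\,e^{-\int_0^t|z|^2ds}.
\]
The sum of these two inequalities is Eq.~(\ref{comp}). \hfill$\square$

\medskip
\emph{Proof of Theorem~\ref{t2}.} The solutions of Eq.~(\ref{lin}) with $z_2=\bar z_1$ span all solutions over $\C$. Writing $z_1=e^{t-\int_0^t\epsilon}(p+iq)$ gives
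\begin{equation}\label{pq}
\dot p=\epsilon p-\delta q,\qquad \dot q=\delta p-\epsilon q .
\end{equation}
This system is traceless. Its Lyapunov exponents are $\pm\gamma$ with $\gamma\ge0$, and $\lambda_c=1-\epsilon_0+\gamma$.

Suppose $\delta>\epsilon_0(1-\alpha)$. The angle $\theta=\arg(p+iq)$ obeys $\dot\theta=\delta-\epsilon\sin2\theta$. There are $b,\beta>0$, independent of $T$, such that $\delta-|\epsilon|\ge\beta$ on an interval of length $bT$ in each period. Also, $\theta$ never crosses a multiple of $\pi/2$ downward. The mean advance of $\theta$ per period, the rotation number, is therefore at least $\beta bT-\pi/2$. It depends continuously on $T$, so it lies outside $\pi\mathbb Z$ on open intervals of arbitrarily large $T$. There the monodromy matrix has no real eigenvector. Its eigenvalues are then complex conjugate with product one, so $\gamma=0$.

Now suppose $\delta\le\epsilon_0(1-\alpha)$, and put $R=p^2-q^2$. The inequality $\epsilon X-\delta Y\ge\sqrt{\epsilon^2-\delta^2}\sqrt{X^2-Y^2}$, valid for $X\ge|Y|$, gives
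\[
\dot R=2\epsilon(p^2+q^2)-4\delta pq\ge2\sqrt{\epsilon^2-\delta^2}\,|R| .
\]
Starting from $R=1$, we obtain $\gamma\ge\langle\sqrt{\epsilon^2-\delta^2}\rangle$ for every $\omega_0$.

For the opposite bound, $x=q/p$ obeys $\dot x=\delta(1+x^2)-2\epsilon x$. The right side is nonpositive at $x=1$. For $0<\eta<\delta$ it equals $\eta$ at
\[
x_\eta(t)=\big(\epsilon-\sqrt{\epsilon^2-\delta^2+\delta\eta}\big)/\delta\in(0,1).
\]
For small $\omega_0$ we have $\dot x_\eta<\eta$, so the strip $x_\eta(t)\le x\le1$ is forward invariant and contains a periodic solution. The corresponding Floquet solution of Eq.~(\ref{pq}) has exponent $\langle\epsilon-\delta x\rangle\ge0$, which must be $\gamma$. Thus $\gamma\le\langle\sqrt{\epsilon^2-\delta^2+\delta\eta}\rangle$. Let $\omega_0\to0$ and then $\eta\to0$. \hfill$\square$

\subsection{Lower bounds for networks}

Liouville's formula gives $\lambda_c\ge1-\bar d\epsilon_0$ for every waveform. This also proves the bound on $\Lambda_+$ when $m=N$. For $m<N$ we use an indefinite quadratic form, as in Ref.~\cite{woj}.

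Let $\epsilon\ge0$, let $S$ be separating of size $m$, and choose a number $c$ with $L_S\le c\le L_{S^c}$. Let $J$ be diagonal, with entries $1$ on $S$ and $-1$ on $S^c$. Let the $N\times m$ matrix $X$ solve $\dot X=(i\Omega-\epsilon L)X$, with row blocks $X_S(0)=I$ and $X_{S^c}(0)=0$. Since $J$ commutes with $\Omega$, the matrix $Q=X^*JX$ satisfies
\begin{equation}
\dot Q=-2\epsilon\,(X_S^*L_SX_S-X_{S^c}^*L_{S^c}X_{S^c})\ \ge\ -2\epsilon cQ+2\epsilon X_S^*(c-L_S)X_S .
\end{equation}
Hence $Q$ stays positive definite. From $Q\le X_S^*X_S$ it follows that $X_S$ is invertible and $X_SQ^{-1}X_S^*\ge I$. Therefore
\[
\frac{d}{dt}\ln\det Q=\tr(Q^{-1}\dot Q)\ge-2\epsilon cm+2\epsilon\tr(c-L_S)=-2m\kappa\epsilon .
\]
Since $\det Q\le\|X\|^{2m}$, we conclude that $\lambda_c\ge1-\kappa\epsilon_0$.

If Eq.~(\ref{sep}) is strict, choose $L_S<c<L_{S^c}$. Interlacing gives $\mu_{m+1}>c$. Let the columns of $E$ be orthonormal eigenvectors of $L$ for $\mu_1,\dots,\mu_m$. If $x\ne0$ and $E^*x=0$, then $y(t)=e^{-t(L-c)}x$ tends to zero while $y^*Jy$ strictly increases. Hence $x^*Jx<0$. By compactness there is $\sigma>0$, independent of $\Omega$ and of the waveform, such that $|E^*x|\ge\sigma|x|$ whenever $x^*Jx\ge0$.

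This applies to the range of $X$, because $Q>0$. So $Y=E^*X$ is invertible, $\|XY^{-1}\|\le1/\sigma$, and
\[
\frac{d}{dt}\ln|\det Y|=-m\kappa_0\epsilon+\mathrm{Re}\tr(iE^*\Omega XY^{-1})\ge-m\kappa_0\epsilon-m\|\Omega\|/\sigma .
\]
Since $|\det Y|\le\|X\|^m$, in the strict case
\begin{equation}\label{small}
\Lambda_+(\Omega)\ge1-\kappa_0\epsilon_0-\|\Omega\|/\sigma .
\end{equation}

\subsection{Pulse sequences}

Remove the factor $e^t$ from the solutions of Eq.~(\ref{lin}). An uncoupled interval of length $t\ge0$ then acts by $U_t=e^{i\Omega t}$, and an instantaneous pulse of area $a$ acts by $P_a=e^{-aL}$. A \emph{sequence} $w$ is a finite list of such steps, with product $M_w$, total area $a_w$ and total duration $\tau_w$. It is attractive if all its pulse areas are nonnegative. For $a_w>0$, define
\begin{equation}
\chi_k(w)=\frac1{a_w}\ln\rho(\wedge^kM_w)=\nu_1+\dots+\nu_k .
\end{equation}
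Here $\wedge^k$ is the exterior power, and $e^{a_w\nu_1}\ge\dots\ge e^{a_w\nu_N}$ are the moduli of the eigenvalues of $M_w$. Since $\chi_N=-N\bar d$, we have $\chi_k\ge-k\bar d$.

\begin{lemma}\label{l1}
If $a_w>0$ and $\tau_w/a_w<1/\epsilon_0$, then $\Lambda\le1+\epsilon_0\chi_1(w)$. If $w$ is attractive, the same bound holds for $\Lambda_+$.
\end{lemma}

\emph{Proof.} Repeat $w$ $n$ times, and then leave the coupling off until time $T=na_w/\epsilon_0$. This cycle has mean $\epsilon_0$. As $U_t$ is unitary, its exponent is at most $1+T^{-1}\ln\|M_w^n\|$, which tends to $1+\epsilon_0\chi_1(w)$. For fixed $n$, replace each pulse by a narrow rectangle of the same area, and shorten the last interval to keep $T$ fixed. As the widths tend to zero, the monodromy matrix and its spectral radius converge. \hfill$\square$

\medskip
From now on the frequencies are pairwise distinct. Put $L_0=L-\bar d$. Let $\mathfrak g$ be the real Lie algebra generated by $i\Omega$ and $L_0$, and let $\cG\subset SL_N(\C)$ be its connected Lie group. The normalized products $e^{\bar da_w}M_w$ of attractive sequences form a connected semigroup $\cS\subset\cG$. We use three standard facts.
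\begin{enumerate}
\item[(i)] A real Lie algebra of matrices that is closed under conjugate transposition and has zero center is semisimple, and its connected matrix group is closed \cite{kna}.
\item[(ii)] For such an algebra, let $\mathfrak a$ be a maximal commuting subspace of its Hermitian elements. The Weyl group of $\mathfrak a$ is finite, acts by conjugations with elements of that matrix group, and fixes no nonzero vector of $\mathfrak a$ \cite{kna}.
\item[(iii)] If matrices $X_j$ generate the Lie algebra of a connected group, then the semigroup generated by the $e^{tX_j}$, $t\ge0$, has nonempty interior in the group \cite{js}.
\end{enumerate}

The algebra $\mathfrak g$ is closed under conjugate transposition. A central element commutes with $\Omega$, so it is diagonal. It commutes with $L$, so it is scalar by connectedness, and being traceless it vanishes. Thus (i) and (ii) apply.

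By (iii), we may fix an interior point $h$ of $\cS$. Then
\begin{equation}\label{absorb}
gh\in\cS\quad\text{for every } g\in\overline{\cS}.
\end{equation}
Indeed, if $g_n\in\cS$ and $g_n\to g$, then $g_n^{-1}gh\in\cS$ for large $n$, and $gh=g_n(g_n^{-1}gh)$. Equation~(\ref{absorb}) turns limits of sequences into exact sequences of finite duration.

\medskip
\emph{Proof of Theorem~\ref{t3}(a).} By recurrence, $U_t\in\overline{\cS}$ also for $t<0$. Suppose first that the network is regular. By the Lie-Trotter formula,
\[
\mathcal C=\{X\in\mathfrak g:\ e^{tX}\in\overline{\cS}\text{ for all }t\ge0\}
\]
is a closed convex cone. It contains every $-U_tL_0U_t^{-1}$. If $L_0\notin\mathcal C$, some real linear form $f$ is nonnegative on $\mathcal C$ and has $f(L_0)<0$. Then $-f(U_tL_0U_t^{-1})$ is a nonnegative trigonometric polynomial in $t$. Its mean is zero, because the frequencies are distinct and $L_0$ has zero diagonal. It must vanish identically, which is false at $t=0$. So $L_0\in\mathcal C$.

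It follows that $\overline{\cS}$ contains the group generated by $\cS$. This group is open in $\cG$ and hence equals $\cG$. By Eq.~(\ref{absorb}), $\cS=\cG$. On an arbitrary network, the same conclusion holds when pulses of both signs are allowed, since $e^{\pm aL_0}$ are then available from the start.

Choose $\mathfrak a$ containing $L_0$, and let $k_1,\dots,k_r\in\cG$ represent its Weyl group. The matrices $k_jL_0k_j^{-1}$ commute. Their sum is fixed by the Weyl group, so it is zero. Hence
\begin{equation}
\prod_{j=1}^rk_je^{-aL_0}k_j^{-1}=I\qquad\text{for all }a .
\end{equation}
Realize each $k_j^{\pm1}$ by a fixed sequence. The resulting sequence has fixed duration and area $ra+O(1)$, and $\chi_1=-\bar d$. For large $a$, Lemma~\ref{l1} gives the required upper bound. \hfill$\square$

\subsection{Exchange of modes under attractive coupling}

In this subsection the frequencies are nonresonant and all sequences are attractive. By Kronecker's theorem, $\overline{\cS}$ contains every diagonal unitary matrix of determinant one. The next lemma is the main step. Topological arguments have been used for related controllability questions in Ref.~\cite{dss}.

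\begin{lemma}\label{l2}
Let $1\le k<N$, and suppose that no set of size $k$ is separating. For any subspaces $V,V'\subset\C^N$ of dimensions $k$ and $N-k$, some sequence $w$ satisfies $M_wV\cap V'\ne\{0\}$.
\end{lemma}

\emph{Proof.} Write $\hat g=\wedge^kg$. Let $\xi$ and $\xi'$ be the exterior products of bases of $hV$ and $V'$, and let $\ell$ be the linear form $\ell(\cdot)=\cdot\wedge\xi'$ on $\wedge^k\C^N$. The function $f(g)=\ell(\hat g\xi)$ vanishes exactly when $ghV\cap V'\neq\{0\}$. By Eq.~(\ref{absorb}), it suffices to find a zero of $f$ in $\overline{\cS}$. Suppose there is none. We construct a separating set of size $k$.

\emph{Step 1: $\overline{\cS}$ acts irreducibly on $\wedge^k\C^N$.} The coordinate vectors $e_B$, $|B|=k$, carry distinct characters of the diagonal subgroup. An invariant subspace is therefore spanned by some of them. Differentiating $\wedge^ke^{-aL_0}$ at $a=0$ shows that with $e_B$ it contains $e_{B'}$, whenever $B'$ arises by moving one node of $B$ along an edge to a node outside $B$. In a connected network such moves join any two $k$-sets, which proves the claim. Consequently the vectors $\hat g\xi$ span $\wedge^k\C^N$, and the forms $\ell\circ\hat g$ span its dual, as $g$ ranges over $\overline{\cS}$.

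\emph{Step 2: winding numbers select a set $S$.} For $g_1,g_2\in\overline{\cS}$, consider
\[
F(u_1,\dots,u_N)=f\big(g_2\,\mathrm{diag}(u_1,\dots,u_N)\,g_1\big).
\]
This polynomial is homogeneous of degree $k$ and affine in each $u_j$. By homogeneity and our assumption, it has no zero on the torus $|u_1|=\dots=|u_N|=1$. Its winding number $n_j$ in the variable $u_j$ is thus $0$ or $1$. By connectedness, $n_j$ does not depend on the other variables or on $g_1,g_2$. Winding numbers add when several variables turn together, so homogeneity gives $\sum_jn_j=k$. Let $S=\{j:n_j=1\}$.

Set $u_j=\zeta$ on $S$ and $u_j=1$ on $S^c$. Then
\[
F=\sum_{r=0}^kc_r\zeta^r,\qquad c_r=\ell(\hat g_2\Pi_r\hat g_1\xi),
\]
where $\Pi_r$ projects onto the span of the $e_B$ with $|B\cap S|=r$. This polynomial has winding number $k$ on the unit circle. It therefore has degree $k$, and all its roots lie in the unit disk. Bounding the sum of the roots gives
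\begin{equation}\label{roots}
|c_{k-1}|\le k|c_k| .
\end{equation}

\emph{Step 3: $S$ is separating.} Let $J$ be the sign matrix of $S$ as before, and let
\begin{equation}\label{H}
H=\tfrac12(L+JLJ)=L_S\oplus L_{S^c}.
\end{equation}
A scalar multiple of $J$ and its inverse lie in $\overline{\cS}$. The Lie-Trotter formula then gives $e^{-a(H-\bar d)}\in\overline{\cS}$ for $a\ge0$. Replace $g_1$ by $e^{-a(H-\bar d)}g_1$ in Eq.~(\ref{roots}) and cancel the scalar factor. The operator $\wedge^ke^{-aH}$ commutes with every $\Pi_r$ and equals $e^{-a\tr L_S}$ on the range of $\Pi_k$. Hence
\[
\big|\ell\big(\hat g_2\Pi_{k-1}(\wedge^ke^{-aH})\hat g_1\xi\big)\big|\le C(g_1,g_2)\,e^{-a\tr L_S}.
\]
By Step 1, finitely many choices of $g_1,g_2$ give all entries of the operator in suitable bases. So
\[
\|\Pi_{k-1}\wedge^ke^{-aH}\|\le Ce^{-a\tr L_S}\qquad\text{for all }a\ge0 .
\]
The eigenvalues of $\wedge^ke^{-aH}$ on the range of $\Pi_{k-1}$ are $e^{-a(\tr L_S-x+y)}$, where $x$ and $y$ run over the eigenvalues of $L_S$ and $L_{S^c}$. Letting $a\to\infty$ gives $x\le y$ for every such pair. This is Eq.~(\ref{sep}), a contradiction. \hfill$\square$

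\medskip
We now insert such an exchange between two long repetitions of a sequence, a device taken from Refs.~\cite{bv,bm}. Lemma~\ref{l2} makes it available without perturbing $\Omega$ or $L$.

\begin{lemma}\label{l3}
For each sequence $w$ of positive area and each $\eta>0$, there is a sequence $v$ of positive area with
\[
\tau_v/a_v<\tau_w/a_w+\eta,\qquad \chi_1(v)<\chi_m(w)/m+2\eta .
\]
\end{lemma}

\emph{Proof.} Let $\mathcal W$ consist of the sequences $v$ of positive area with $\tau_v/a_v<\tau_w/a_w+\eta$ and $\chi_m(v)<\chi_m(w)+\eta$. It contains $w$. The function $\Phi=\sum_{k=1}^{m-1}\chi_k$ is bounded below, so we can choose $v\in\mathcal W$ with $\Phi(v)<\inf_{\mathcal W}\Phi+\eta/(2m)$. Let $\nu_j$ be the rates of $v$.

Suppose $\beta=\nu_k-\nu_{k+1}>0$ for some $k<m$. Let $V$ be the invariant subspace of $M_v$ for its $k$ eigenvalues of largest modulus, and $V'$ that for the others. Then $\wedge^kM_v$ has a simple dominant eigenvalue $\zeta$, and
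\[
\wedge^kM_v^n=\zeta^n(\Pi+R_n),\qquad \|R_n\|\le e^{-na_v(\beta-o(1))}.
\]
Here $\Pi$ is the rank-one projection onto $\wedge^kV$, whose kernel is that of the form $\cdot\wedge\xi'$ associated with $V'$.

Lemma~\ref{l2} gives a sequence $w'$ with $M_{w'}V\cap V'\ne\{0\}$, that is, $\Pi(\wedge^kM_{w'})\Pi=0$. Consider the concatenation $v_n=v^nw'v^n$, of area $2na_v+a_{w'}$. Gelfand's formula gives $\limsup_n\chi_j(v_n)\le\chi_j(v)$ for every $j$. For $j=k$ the leading term cancels, and each remaining term contains $R_n$. Therefore
\[
\limsup_n\chi_k(v_n)\le\chi_k(v)-\beta/2 .
\]
Also $\tau_{v_n}/a_{v_n}\to\tau_v/a_v$, so $v_n\in\mathcal W$ for large $n$. The choice of $v$ now forces $\beta<\eta/m$.

Thus all of the first $m-1$ gaps are smaller than $\eta/m$, and
\[
\chi_1(v)\le\nu_m+\eta\le\chi_m(v)/m+\eta<\chi_m(w)/m+2\eta .
\]
This proves the lemma. \hfill$\square$

\medskip
\emph{Proof of Theorem~\ref{t3}(b) and (c).} A single pulse of area one has duration zero and $\chi_m=-m\kappa_0$. For $\eta<1/\epsilon_0$, Lemmas~\ref{l3} and \ref{l1} give $\Lambda_+\le1+\epsilon_0(-\kappa_0+2\eta)$. Letting $\eta\to0$ proves (b). Together with Eq.~(\ref{small}), it also proves the limit $s\to0^+$.

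For $s\to\infty$ we may assume $m<N$. Let $S$ be separating of size $m$, and define $H$ by Eq.~(\ref{H}). The $m$ smallest eigenvalues of $H$ are those of $L_S$, and their sum is $m\kappa$. The products $(P_{1/(2n)}JP_{1/(2n)}J)^n$ converge to $e^{-H}$, and uncoupled intervals approximate $J$ up to a phase. Hence some sequence of area one has $\chi_m<-m\kappa+\eta$.

Lemma~\ref{l3} then gives a sequence $v$ with $\chi_1(v)<-\kappa+3\eta$. For the frequencies $s\Omega$, the same product is realized with duration $\tau_v/s$. By Lemma~\ref{l1}, $\Lambda_+(s\Omega)\le1+\epsilon_0(-\kappa+3\eta)$ for all $s>\epsilon_0\tau_v/a_v$. The lower bound completes the proof. \hfill$\square$

\subsection{Global amplitude death in networks}

\emph{Proof of Theorem~\ref{t4}.} Let the given waveform have period $T$. There are $r,C_1,b>0$ such that, under this waveform, $|z(nT)|\le C_1e^{-bn}|z(0)|$ whenever $|z(0)|\le r$. We construct an attractive preparation stage that sends every state into this ball.

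Put $\phi(t)=N^{-1}\sum_je^{i\omega_jt}$. For equally spaced frequencies $\phi$ has a positive zero. For nonresonant frequencies $\inf_{t>0}|\phi(t)|=0$ by Kronecker's theorem. Choose $t_*>0$ with $2\sqrt N|\phi(t_*)|<r/2$.

First leave the coupling off for one time unit. From any initial state this gives $|z_j|\le(1-e^{-2})^{-1/2}<2$. Next apply a pulse of area $a$, leave the coupling off for time $t_*$, and apply a second pulse of area $a$. As $a\to\infty$, each pulse replaces all $z_j$ by their mean. Between the pulses the oscillators then have equal amplitudes, at most $2$, and their phases advance by $\omega_jt_*$. The limiting final state has norm at most $2\sqrt N|\phi(t_*)|<r/2$.

This limit is uniform on bounded sets, and so is the approximation of a pulse by a narrow rectangle in Eq.~(\ref{model}). For large $a$ and narrow rectangles, the stage therefore maps all of $\C^N$ into the ball of radius $r$. Precede it by an interval of constant nonnegative coupling, chosen so that the whole stage has mean $\epsilon_0$.

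Along Eq.~(\ref{model}) we have
\begin{equation}\label{growth}
\frac{d}{dt}|z|^2\le2\big(1+|\epsilon|\,\|L\|\big)|z|^2 ,
\end{equation}
so the stage multiplies $|z|$ by at most a constant $C_2$. Follow it by $n$ periods of the given waveform, where $C_1C_2e^{-bn}\le1/2$, and repeat periodically. The new waveform has mean $\epsilon_0$, and each of its periods at least halves $|z|$ for every state. Equation~(\ref{growth}) bounds the growth within a period, so AD is global. \hfill$\square$

\section{Conclusions}

Periodic modulation removes the minimum mismatch that constant coupling needs for AD. For two oscillators, cosine modulation with $\alpha\ge1$ and a suitable frequency already reaches the largest possible domain, and AD is always global. For a connected network with distinct frequencies, the exact threshold is $\epsilon_0=1/\bar d$. Attractive coupling has the same threshold on regular networks and, for nonresonant frequencies, on every network without a proper separating set. In general, its best threshold over all frequencies is $1/\kappa$.

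These results have limits. The network theorems give no bound on the period or peak of the waveform, and no estimate of its tolerance to noise. For irregular networks with $m<N$, the value of $\Lambda_+$ at finite mismatch is only bracketed by Eq.~(\ref{bracket}). The R\"ossler oscillators of Ref.~\cite{liu} are not treated. Finding the threshold under a bound on the peak coupling is the natural next step toward applications.

\begin{thebibliography}{99}
\bibitem{sax} G. Saxena, A. Prasad, and R. Ramaswamy, Phys. Rep. \textbf{521}, 205 (2012).
\bibitem{zou} W. Zou, D. V. Senthilkumar, M. Zhan, and J. Kurths, Phys. Rep. \textbf{931}, 1 (2021).
\bibitem{aro} D. G. Aronson, G. B. Ermentrout, and N. Kopell, Physica D \textbf{41}, 403 (1990).
\bibitem{erm} G. B. Ermentrout, Physica D \textbf{41}, 219 (1990).
\bibitem{mir} R. E. Mirollo and S. H. Strogatz, J. Stat. Phys. \textbf{60}, 245 (1990).
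\bibitem{sf} W. Liu, X. Wang, S. Guan, and C.-H. Lai, New J. Phys. \textbf{11}, 093016 (2009); arXiv:0812.4374.
\bibitem{sun} Z. Sun, N. Zhao, X. Yang, and W. Xu, Nonlinear Dyn. \textbf{92}, 1185 (2018).
\bibitem{cha} S. S. Chaurasia, A. Choudhary, M. D. Shrimali, and S. Sinha, arXiv:1701.07314.
\bibitem{iwa} T. Iwamoto, Y. Sugitani, S. Masamura, K. Konishi, and N. Hara, Phys. Rev. E \textbf{102}, 032206 (2020).
\bibitem{liu} W. Liu, X. Lei, and J. Chen, arXiv:1810.12548; EPL \textbf{125}, 50004 (2019).
\bibitem{ggh} M. Ghisi, M. Gobbino, and A. Haraux, SIAM J. Control Optim. \textbf{54}, 1266 (2016); arXiv:1506.06915.
\bibitem{mee} S. M. Meerkov, IEEE Trans. Autom. Control \textbf{25}, 755 (1980).
\bibitem{acw} L. Arnold, H. Crauel, and V. Wihstutz, SIAM J. Control Optim. \textbf{21}, 451 (1983).
\bibitem{bm} J. Bochi and I. D. Morris, Proc. London Math. Soc. \textbf{110}, 477 (2015); arXiv:1309.0319.
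\bibitem{bv} J. Bochi and M. Viana, Ann. Math. \textbf{161}, 1423 (2005).
\bibitem{woj} M. P. Wojtkowski, Proc. Sympos. Pure Math. \textbf{69}, 499 (2001).
\bibitem{kna} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed. (Birkh\"auser, Boston, 2002), Chaps. I, VI and VII.
\bibitem{js} V. Jurdjevic and H. J. Sussmann, J. Differential Equations \textbf{12}, 313 (1972).
\bibitem{dss} A. L. dos Santos and L. A. B. San Martin, arXiv:1104.5030.
\end{thebibliography}

\end{document}
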